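# Cohen's cusp forms and the symmetric square periods for $\mathrm{SL}_2(\mathbb Z)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cusp forms $C_{k,r}$, built by H. Cohen in 1975 from values of quadratic $L$-functions, span the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$, for every $k$. Equivalently, a cusp form is determined by its symmetric square periods. As a consequence, the normalized critical values of the symmetric square of an eigenform span its Hecke field over $\mathbb Q$. The proof is $2$-adic and takes place in a ring of quasimodular forms of level $4$.

## 1. Introduction

This paper establishes an analogue, for symmetric square $L$-functions, of the fact that a cusp form is determined by its periods.

Fix an even integer $k\ge 12$, and let $S_k\subset M_k$ be the spaces of cusp forms and of modular forms of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$. Recall that the *generalized class numbers* $H(r,n)$ of [Co] are the coefficients of an Eisenstein series of weight $r+\frac12$. They are rational, and $H(r,n)=L(1-r,\chi_d)$ if $d=(-1)^rn$ is a fundamental discriminant. For odd $r$ with $3\le r\le k-3$, Cohen showed that
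$$C_{k,r}:=\sum_{m\ge1}\Big(\sum_{s^2\le 4m}p_{k,r}(s,m)\,H(r,4m-s^2)\Big)q^m$$
belongs to $S_k$, where $p_{k,r}(s,m)$ is the coefficient of $X^{k-r-1}$ in $(1-sX+mX^2)^{-r}$.

For the same $r$, the *symmetric square periods* of $g=\sum a_g(n)q^n\in S_k$ are
$$\rho_r(g):=\sum_{n\ge1}\frac{a_g(n^2)}{n^{k+r-1}}.$$
For a normalized eigenform $f$, one has $L(\mathrm{Sym}^2f,k+r-1)=\zeta(2r)\rho_r(f)$. D. Zagier ([Za1], Theorem 2) proved that these periods are represented by Cohen's forms under the Petersson product:
$$\langle g,C_{k,r}\rangle=c_{k,r}\,\pi^{1-k}\rho_r(g),\qquad c_{k,r}\in\mathbb Q^\times. \tag{1.1}$$

**Outline of the results.** The conjecture that the $C_{k,r}$ span $S_k$ goes back to Cohen (cf. [Co], [Za1]). We prove it in all weights.

**Theorem.** *Let $k\ge12$ be even.*

*(i) If $g\in S_k$ and $\rho_3(g)=\rho_5(g)=\dots=\rho_{k-3}(g)=0$, then $g=0$.*

*(ii) The forms $C_{k,3},C_{k,5},\dots,C_{k,k-3}$ span $S_k$.*

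The closest earlier result is due to T. Ni and H. Xue ([NX]). They show that any fixed number of the $\rho_r$ are linearly independent when $k$ is large, and under an extra assumption they reach a number of order $\log k$. The theorem needs $\dim S_k\sim k/12$ independent periods. For the ordinary periods, statement (i) is due to Eichler, Shimura and Manin. It was refined by S. Fukuhara ([Fu]), with a $2$-adic argument, and by W. Wang ([Wa]).

In our proof, a form $g$ with vanishing periods defines a linear form on quasimodular forms of level $4$. This linear form kills derivatives, and it kills products of an Eisenstein series with a derivative of the theta function. In a suitable lattice, these two families of relations are triangular modulo $2$. The monomials which they do not reach are controlled by the fact that $g$ has level one.

**Corollary 1.1.** *As $f$ runs over the normalized eigenforms of $S_k$, the vectors $\big(L(\mathrm{Sym}^2f,k+r-1)\big)_{r=3,5,\dots,k-3}$ are linearly independent over $\mathbb C$.*

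**Corollary 1.2.** *For each such $f$, the field $\mathbb Q(a_f(n):n\ge1)$ is spanned, as a $\mathbb Q$-vector space, by the numbers*
$$\frac{L(\mathrm{Sym}^2f,k+r-1)}{\pi^{k+2r-1}\langle f,f\rangle},\qquad r=3,5,\dots,k-3.$$

*Remark.* The proof uses all the $C_{k,r}$ together. It does not say which subfamilies are bases.

**Contents.** Section 2 introduces the rings of quasimodular forms and the traces between them. Section 3 constructs the relations and proves the $2$-adic estimates. Section 4 defines the lattice and proves the theorem. The appendix lists the parameters used in small weights.

## 2. Quasimodular forms of levels $1$, $2$ and $4$

We extend the $2$-adic absolute value to $\mathbb C$, with $|2|=\frac12$. From now on $|\cdot|$ denotes this extension, $\mathcal O$ its valuation ring, and $\operatorname{ord}$ the $2$-adic valuation of $\mathbb Q$. The *degree* of a form is half its weight. Put
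$$K:=k/2,\qquad N:=k-2,\qquad [N]_l:=N(N-1)\cdots(N-l+1).$$
We refer to [Za2], §5, for quasimodular forms. The identities between forms stated below are classical, and can be checked on the first Fourier coefficients.

**Level 4.** Let $q=e^{2\pi i\tau}$ and $D:=4q\,\frac{d}{dq}$. Set $\theta:=\sum_{n\in\mathbb Z}q^{n^2/4}$ and $\theta':=\theta(\tau+2)$, and define
$$x:=\theta^4,\quad x':=\theta'^4,\quad y:=x-x',\quad t:=\frac y4,\quad P:=y(x-y),\quad \eta:=\frac{Dx}{2x},\quad \eta_l:=\frac{\eta^l}{l!}.$$
The ring of quasimodular forms of even weight for $\Gamma^0(4)$ is $\mathbb C[x,y,\eta]$, with generators of degree $1$, and
$$Dx=2\eta x,\qquad Dy=2\eta y+P,\qquad D\eta=\eta^2+P/4. \tag{2.1}$$
Thus $Df=2n\eta f+\delta f$ for $f\in\mathbb C[x,y]$ of degree $n$, where $\delta:=P\,\partial/\partial y$.

**Level 2.** The forms
$$u:=\tfrac14(\theta^2-\theta'^2)^2,\qquad v:=\theta^2\theta'^2,\qquad w:=-\tfrac14(\theta^2+\theta'^2)^2$$
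are Jacobi's $\theta_2^4$, $\theta_4^4$, $-\theta_3^4$, and $u+v+w=0$. The group $\mathrm{SL}_2(\mathbb Z)/\Gamma(2)\cong\mathfrak S_3$ acts on them by permutations multiplied by the sign. The nontrivial element of $\Gamma^0(2)/\Gamma(2)$ is written $G\mapsto G^*$; it sends $u,v$ to $-w,-v$. We have
$$e:=u-w=x-2t,\qquad t^2=-uw.$$
The nontrivial element $\iota:\tau\mapsto\tau+2$ of $\Gamma^0(2)/\Gamma^0(4)$ exchanges $x$ and $x'$. So it fixes $e$ and sends $t$ to $-t$.

**Level 1.** Put
$$E:=E_2/3,\qquad A:=E_4=u^2+uv+v^2,\qquad B:=2E_6=(u-v)(v-w)(w-u).$$
Then $\eta=E+(5t-x)/3$, and Ramanujan's equations read
$$DE=E^2-\tfrac19A,\qquad DA=4EA-\tfrac23B,\qquad DB=6EB-4A^2. \tag{2.2}$$
Let $\mathcal R:=\mathcal O[E,A,B]$, and let $\mathcal J$ be the ideal $(2,B)$ of $\mathcal O[A,B]$.

**Traces.** We let $\mathrm{SL}_2(\mathbb Z)$ act on quasimodular forms by fixing $E$ and acting as usual on modular forms. This action commutes with $D$. Denote by $\mathrm{Tr}$ and $\mathrm{Tr}_2$ the traces to level one from $\Gamma^0(4)$ and from $\Gamma(2)$. Each is a sum of six terms.

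**Lemma 2.1.**

*(i) $\frac12\mathrm{Tr}$ maps $\mathcal O[x,t,\eta]$ into $\mathcal R$.*

*(ii) $\mathcal J\subset\mathrm{Tr}_2\,\mathcal O[u,v]$, and $\mathcal J$ contains the cusp forms of $\mathcal O[A,B]$.*

*(iii) If $G$ lies in the ideal $(x\eta,xP)$, then $\mathrm{Tr}\,G$ has constant term $0$. The constant term of $\mathrm{Tr}(x^K)$ is $4+(-4)^K$.*

*Proof.* (i) The operator $\frac12(1+\iota)$ maps $\mathcal O[x,t,\eta]=\mathcal O[e,t,E]$ into $\mathcal O[e,t^2,E]\subset\mathcal O[u,v,E]$. Summing over the cyclic permutations of $u,v,w$ gives an element of $\mathbb C[E,A,B]\cap\mathcal O[u,v,E]$. This intersection is $\mathcal R$, because $A$ and $B$ remain algebraically independent modulo $2$.

(ii) We have $\mathrm{Tr}_2(1)=6$ and $\mathrm{Tr}_2(u^2v)=-B$. The second assertion holds because $A$ and $B$ have constant terms $1$ and $2$.

(iii) Taking the constant term of one of the six conjugates is a ring homomorphism which kills the image of $D$. It therefore kills $Dx=2x\eta$ and $xDy-yDx=xP$. Four conjugates of $x$ have constant term $1$, and a fifth has constant term $0$, since $\theta$ vanishes at the cusp $2$. The last has constant term $-4$, since $\mathrm{Tr}\,x\in M_2=0$. ∎

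**Projection.** Let $\partial:=\partial/\partial E$. For $G\in\mathbb C[E,A,B]$ of degree $K$, put
$$\mathrm{pr}\,G:=\sum_{j=0}^{K}\frac{(-1)^j}{[N]_j}\,\frac{D^j}{j!}\,\partial^jG. \tag{2.3}$$
By (2.2), $[\partial,D]$ is multiplication by the weight. Hence $[\partial,D^j]=j(N-j+1)D^{j-1}$ in weight $k-2j$, and $\partial(\mathrm{pr}\,G)$ telescopes to zero. So $\mathrm{pr}\,G$ lies in $M_k$, and it is congruent to $G$ modulo the image of $D$.

## 3. Relations and $2$-adic estimates

### 3.1. Eisenstein series

In the variable $z=\tau/4$, the group $\Gamma^0(4)$ becomes $\Gamma_0(4)$, and $D=\frac1{2\pi i}\frac d{dz}$. Let $r\ge3$ be odd and put $n=(r+1)/2$. We use two standard facts ([Ko], Chapter IV).

- The space $M_{r+1/2}(\Gamma_0(4))$ has the basis $\theta^{2r+1-4i}y^i$, $0\le i<n$.
- The orthogonal complement $\mathcal E_r$ of its cusp forms is spanned by the Eisenstein series attached to $\infty$ and by its image under the Fricke involution.

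The next lemma uses the contracting property of the operator $U$, in the manner of Serre ([Se]).

**Lemma 3.1.** *There is $F_r\in\mathcal E_r$ such that*
$$\theta F_r=x^n+\sum_{0<i<n}c_i\,x^{n-i}y^i,\qquad c_i\in\mathcal O.$$

*Proof.* Let $U$ be the Hecke operator $\sum a(m)e^{2\pi imz}\mapsto\sum a(4m)e^{2\pi imz}$. It preserves $\mathcal E_r$, since its adjoint preserves cusp forms. The constant term is a nonzero $U$-invariant linear form on $\mathcal E_r$. Hence $U$ has a nonzero fixed vector $F=\sum_i c_i\theta^{2r+1-4i}y^i$ in $\mathcal E_r$, which we normalize by $\max|c_i|=1$.

Write $\theta=X+Y$, separating the even and the odd squares. Then
$$X=\theta(4z),\qquad Y^4=y(4z),\qquad y=8XY(X^2+Y^2).$$
All exponents in $Y$ are $\equiv1\pmod 4$. So $U(X^aY^b)$ equals $\theta^ay^{b/4}$ if $4\mid b$, and is zero otherwise. It follows that $U(\theta^{2r+1-4i}y^i)\in8^i\,\mathbb Z[\theta,y]$. Thus $F=UF\equiv c_0\,U(\theta^{2r+1})\pmod 8$, which forces $|c_0|=1$. Take $F_r=F/c_0$. ∎

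### 3.2. Derivatives of $\theta$

Define $T_j\in\mathbb Q[x,y]$, of degree $j$, by $T_0=1$, $T_1=0$ and
$$j\left(j-\tfrac12\right)T_j=\delta T_{j-1}+\tfrac14P\,T_{j-2}.$$
For $j\ge1$, $T_j$ is a multiple of $P$. Let $\|\cdot\|$ denote the maximum of the absolute values of the coefficients in $x,y$.

**Lemma 3.2.** *With $(\frac12)_m=\frac12\cdot\frac32\cdots(m-\frac12)$, we have*
$$D^m\theta=m!\,(\tfrac12)_m\;\theta\sum_{j=0}^m\eta_{m-j}T_j.$$
*Moreover, $\|T_j\|\le2^{3\lfloor j/2\rfloor-1}$ for $j\ge1$.*

*Proof.* By (2.1) and $D\theta=\frac12\eta\theta$, with $\eta_{-1}=0$:
$$D(\theta\eta_lT_j)=\theta\left[(l+1)(l+2j+\tfrac12)\eta_{l+1}T_j+\eta_l\,\delta T_j+\tfrac14\eta_{l-1}PT_j\right].$$
The formula follows by induction on $m$, since
$$(m+1-j)(m+j+\tfrac12)+j(j-\tfrac12)=(m+1)(m+\tfrac12).$$

Next, $\|\delta f\|\le\|f\|$ and $\|P/4\|=4$. The number $|j(j-\frac12)|$ equals $|i|$ for $j=2i$, and equals $2$ for odd $j$. By induction, $\|T_{2i}\|$ and $\|T_{2i+1}\|$ are at most $4^i/|i!|$. Finally, $\operatorname{ord}(i!)\le i-1$ for $i\ge1$. ∎

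For $1\le m\le K-2$, put $r=k-1-2m$, so that $r$ runs over $k-3,\dots,5,3$. Define
$$W_m:=\frac{F_r\,D^m\theta}{m!\,(\frac12)_m}=\theta F_r\sum_{j=0}^m\eta_{m-j}T_j. \tag{3.1}$$
This form has degree $K$. Since $x$ divides $\theta F_r$, it lies in the ideal $(x\eta,xP)$.

We extend $G\mapsto\langle G,g\rangle$ to quasimodular forms of weight $k$ by replacing $E_2$ with $E_2-3/(\pi\operatorname{Im}\tau)$. This replacement turns $D$ into the Maass–Shimura operator $\widehat D$. By Stokes' formula, $\langle DG,g\rangle=0$ for $G$ of weight $k-2$.

**Lemma 3.3.** *If $g\in S_k$ and $\rho_r(g)=0$, then $\langle\mathrm{Tr}\,W_m,g\rangle=0$.*

*Proof.* Up to a constant, this is the Petersson product on $\Gamma_0(4)$ of $F_r\widehat D^m\theta$ with $g(4z)$.

Let $F_\infty$ be the Eisenstein series attached to $\infty$, and let $f\in S_k(\Gamma_0(4))$. Since $r+\frac12>2$, the product $\langle F_\infty\widehat D^m\theta,f\rangle$ unfolds to the integral of $\widehat D^m\theta\cdot\bar f\cdot(\operatorname{Im}z)^{k-2}$ over the strip $0\le\operatorname{Re}z\le1$. The function $\widehat D^m(e^{2\pi in^2z})$ is $n^{2m}e^{2\pi in^2z}$ times a fixed polynomial of degree $m$ in $1/(n^2\operatorname{Im}z)$. So the integral is a constant times the absolutely convergent series
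$$\sum_{n\ge1}\overline{a_f(n^2)}\,n^{2m-2(k-1)}=\sum_{n\ge1}\overline{a_f(n^2)}\,n^{-(k+r-1)}.$$
For $f=g(z)$ and for $f=g(4z)$, this is a multiple of $\overline{\rho_r(g)}=0$.

Up to constants, the Fricke involution fixes $\widehat D^m\theta$ and exchanges $g(z)$ with $g(4z)$. The vanishing therefore also holds for the second generator of $\mathcal E_r$, hence for $F_r$. ∎

### 3.3. Divided powers

**Lemma 3.4.** *The operators $D^j/j!$ preserve $\mathcal R$.*

*Proof.* We solve (2.2) by means of the level $3$ hypergeometric parametrization (cf. [BB]). Consider the equation
$$\big((1-4Z^3)\,\omega'\big)'=4Z\omega. \tag{3.2}$$
A series $\sum c_nZ^n$ with $c_2=0$ solves it if $(n+2)(n+3)c_{n+3}=4(n+1)^2c_n$. This gives two solutions, with coefficients
$$c_{3j}=4^j\prod_{i=0}^{j-1}\frac{(3i+1)^2}{(3i+2)(3i+3)},\qquad\text{respectively}\qquad c_{3j+1}=4^j\prod_{i=0}^{j-1}\frac{(3i+2)^2}{(3i+3)(3i+4)}.$$
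Take $j$ consecutive terms of a progression of difference $3$, all in $[1,L]$. By counting the multiples of each power of $2$, their product has valuation between $\operatorname{ord}(j!)$ and $\operatorname{ord}(j!)+\log_2L$. Also $\prod_{i<j}(3i+3)=3^jj!$. So both coefficients have valuation at least $2j-\log_2(3j+1)$, which is nonnegative and tends to infinity. The Wronskian of the two solutions is $(1-4Z^3)^{-1}$.

Let $\mathbb W$ be the ring of Witt vectors of $\overline{\mathbb F}_2$, and let $Z_0\in\mathbb W$. By the above, every solution of (3.2) with initial values in $\mathbb W$ at $Z_0$ belongs to $\mathbb W[[Z-Z_0]]$. Choose such a solution $\omega$ with $\omega(Z_0)$ a unit. Let $\tilde\omega$ be the solution with $\tilde\omega(Z_0)=0$ and $(1-4Z^3)(\omega\tilde\omega'-\omega'\tilde\omega)=3$. Then $s:=\tilde\omega/\omega$ satisfies
$$\mathbb W[[s]]=\mathbb W[[Z-Z_0]],\qquad \frac d{ds}=\tfrac13(1-4Z^3)\,\omega^2\frac d{dZ}.$$

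Write a dot for $d/ds$, and put $\alpha=Z\omega$, $\beta=\omega^3$, $\mu=\dot\omega/\omega$. These belong to $\mathbb W[[s]]$, and
$$\dot\alpha=\mu\alpha+\tfrac13(\beta-4\alpha^3),\qquad\dot\beta=3\mu\beta,\qquad\dot\mu=\mu^2+\tfrac49\alpha(\beta-4\alpha^3).$$
By substitution, the three series
$$E=\mu-\alpha^2,\qquad A=\alpha^4+2\alpha\beta,\qquad B=2\alpha^6-10\alpha^3\beta-\beta^2$$
satisfy (2.2) with $D=d/ds$. By Taylor's formula, for $G\in\mathbb Z[E,A,B]$, the polynomial $D^jG/j!$ takes a value in $\mathbb W$ at the initial point of this solution.

As $Z_0$, $\omega(Z_0)$ and $\omega'(Z_0)$ vary, the initial points reduce to all the points of $\overline{\mathbb F}_2^{\,3}$ with $B\ne0$. This set is Zariski dense, so $D^jG/j!$ has $2$-integral coefficients. ∎

Let $\epsilon(l)\in\{0,1\}$ denote the residue of $l$ modulo $2$.

**Lemma 3.5.** *For $0\le l\le K-1$ and $f\in\mathcal O[x,t]$ of degree $K-l$,*
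$$[N]_l\cdot\mathrm{pr}\big(\tfrac12\mathrm{Tr}(\eta_lf)\big)\in2^{\epsilon(l)}\,\mathcal O[A,B].$$

*Proof.* Put $G_i=\frac12\mathrm{Tr}(\eta^if)$. It lies in $\mathcal R$ by Lemma 2.1, and $\partial G_i=iG_{i-1}$. By (2.3), the form to be studied is
$$\sum_{j=0}^l(-1)^j\binom{N-j}{l-j}\frac{D^j}{j!}\,G_{l-j}.$$
It does not involve $E$, and it lies in $\mathcal R$ by Lemma 3.4.

Suppose that $l$ is odd. If $j$ is even, the binomial coefficient is even, since $N$ is even. If $j$ is odd, then $\partial G_{l-j}\in2\mathcal R$. By (2.2), $D\equiv(E^2-A/9)\,\partial \pmod 2$, so $DG_{l-j}\in2\mathcal R$. As $\frac{D^j}{j!}=\frac1j\,\frac{D^{j-1}}{(j-1)!}\,D$, this term also lies in $2\mathcal R$. ∎

### 3.4. Interpolation

A pair of positive integers $(\gamma,d)$ is *admissible* for $K$ if
$$3\le\gamma\le K/2\qquad\text{and}\qquad K+1-2\gamma\le d\le\gamma.$$

**Lemma 3.6.** *Let $(\gamma,d)$ be admissible. Let $\chi$ be a linear form on the degree $K$ part of $\mathbb C[u,v]$, invariant under the cyclic permutations of $u,v,w$. If $|\chi(u^jv^{K-j})|\le b$ for $0\le j<\gamma$, then for all $0\le j\le K$:*
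$$|\chi(u^jv^{K-j})|\le2^{\lfloor\log_2K\rfloor-\operatorname{ord}d}\;b.$$

*Proof.* Put $n=K+1-\gamma$. By hypothesis, $|\chi|\le b$ on the $\mathcal O[u,v]$-multiples of $v^n$. By invariance, the same holds for the multiples of $u^n$ and of $(u+v)^n$.

So the sequence $s_j=(-1)^j\chi(u^jv^{K-j})$ is bounded by $b$ at its first $\gamma$ and its last $\gamma$ indices, and its $n$-th differences are bounded by $b$. By Newton's formula, there is a polynomial $Q$ of degree less than $n$ with $|s_j-Q(j)|\le b$ for all $0\le j\le K$.

Let $I$ consist of the first $d$ and the last $n-d$ indices. As $d\le\gamma$ and $0\le n-d\le\gamma$, we have $|Q|\le b$ on $I$. For an index $j\notin I$, Lagrange's formula gives
$$Q(j)=\sum_{i\in I}\lambda_i\,Q(i),\qquad\lambda_i=\prod_{i'\in I\setminus\{i\}}\frac{j-i'}{i-i'}.$$
Let $n_a(c)$ be the number of elements of $I$ congruent to $c$ modulo $2^a$. Then $\operatorname{ord}\lambda_i$ is a sum over $1\le a\le\lfloor\log_2K\rfloor$. The term of index $a$ is $0$ if $i\equiv j\pmod{2^a}$, and is $n_a(j)-n_a(i)+1$ otherwise.

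Since $I$ is a union of two intervals, $n_a(i)-n_a(j)\le2$, so each term is at least $-1$. If $2^a\mid d$, the first interval meets all classes equally often, so the term is nonnegative. Hence $\operatorname{ord}\lambda_i\ge\operatorname{ord}d-\lfloor\log_2K\rfloor$. ∎

## 4. The spanning theorem

### 4.1. The lattice

Call an integer $s\ge1$ *special* if $s\equiv1\pmod4$ when $K$ is even, and if $s\equiv2\pmod4$ when $K$ is odd.

**Definition 4.1.** Put
$$h_l:=2l-\#\{s\le l : s\text{ special}\},\qquad\xi_l:=2^{h_l}\eta_l.$$
The *lattice monomials* are
$$\mathbf m_{l,i}:=\xi_l\,x^{K-l-i}y^i,\qquad0\le l\le K-1,\quad0\le i\le K-l.$$

The exponents $h_l$ satisfy
$$1\le h_{l+1}-h_l\le2,\qquad3\le h_{l+2}-h_l\le2+\operatorname{ord}\big((l+2)(k-3-l)\big). \tag{4.1}$$
Only the last inequality needs a comment. The product $(l+2)(k-3-l)$ is always even. If $h_{l+2}-h_l=4$, then neither $l+1$ nor $l+2$ is special. This means that $l\equiv2$ or $l\equiv k-3\pmod4$, so the product is divisible by $4$.

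We attach to the lattice the number
$$S(K):=h_{K-1}-K+\epsilon(K-1)=\begin{cases}3m-1&\text{if }K=4m\text{ or }4m+1,\\3m&\text{if }K=4m+2\text{ or }4m+3,\end{cases}$$
and to an admissible pair the number
$$\sigma(\gamma,d):=2\gamma-4-\epsilon(K-\gamma+1)+\lfloor\log_2K\rfloor-\operatorname{ord}d.$$

### 4.2. Results

The theorem follows from two statements, one numerical and one algebraic.

**Lemma 4.2.** *For every $K\ge12$, there is an admissible pair with $\sigma(\gamma,d)\le S(K)$.*

**Proposition 4.3.** *Let $K\ge12$. Let $\varphi$ be a linear form on the degree $K$ part of $\mathbb C[E,A,B]$ which vanishes on the image of $D$, on $\mathrm{Tr}(x^K)$, and on $\mathrm{Tr}\,W_m$ for $1\le m\le K-2$. Then $\varphi=0$.*

### 4.3. Proofs

**Proof of Lemma 4.2.** For $K\ge76$, take $\gamma=d=\lfloor K/3\rfloor+1$. Since $12\lfloor\log_2K\rfloor\le K-3$ in this range,
$$\sigma(\gamma,d)\le\frac{2K}3-2+\lfloor\log_2K\rfloor\le\frac{3K-9}4\le S(K).$$
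For $12\le K\le75$, suitable pairs are listed in Appendix A. ∎

**Proof of Proposition 4.3.** Fix a pair $(\gamma,d)$ as in Lemma 4.2. Put $\psi:=\frac12\varphi\circ\mathrm{Tr}$. This form kills the image of $D$ and is invariant under $\iota$. Define
$$M:=\max_{l,i}|\psi(\mathbf m_{l,i})|,\qquad\nu:=\max\{|\varphi(f)|: f\in\mathcal J\text{ of degree }K\}.$$
Suppose that $\varphi\ne0$. Since $\varphi=\varphi\circ\mathrm{pr}$, we have $\nu>0$.

*Step 1: we show that*
$$\nu\le2^{S(K)}M. \tag{4.2}$$
Put $\chi=\varphi\circ\mathrm{Tr}_2$. For $G=u^jv^{K-j}$ we have $\chi(G)=\psi(G+G^*)$, and the definitions of $u,v,w$ give
$$G+G^*=\pm2^{1-2j}\sum_{\substack{0\le i\le2j\\ i\equiv K-j\ (2)}}\binom{2j}{i}\,x^{(K-j+i)/2}\,x'^{\,(K+j-i)/2}.$$
On each monomial in $x$ and $x'=x-y$ we have $|\psi|\le M$. The terms $i$ and $2j-i$ are exchanged by $\iota$, so $\psi$ takes the same value on both. Moreover $\binom{2j}j$ is even for $j\ge1$. Hence
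$$|\chi(v^K)|\le M,\qquad|\chi(u^jv^{K-j})|\le2^{2j-2}M\quad(j\ge1).$$

If $K-j$ is odd and $j\ge2$, the bound improves to $2^{2j-3}M$. Indeed, $i$ is then odd, so every $\binom{2j}i$ is even. The middle term occurs only for odd $j\ge3$, and then $4\mid\binom{2j}j$.

Lemma 3.6 therefore applies with $b=2^{2\gamma-4-\epsilon(K-\gamma+1)}M$. With Lemma 2.1(ii), it gives $\nu\le2^{\sigma(\gamma,d)}M$, which proves (4.2).

In particular $M>0$. Call a form $G$ *negligible* if $|\psi(G)|<M$. The negligible forms make up an $\mathcal O$-module containing all the $2\,\mathbf m_{l,i}$. We will show that every $\mathbf m_{l,i}$ is negligible, which contradicts the definition of $M$.

*Step 2: the monomials $\mathbf m_{K-1,0}$, $\mathbf m_{K-2,1}$ and $\mathbf m_{l,K-l}$ are negligible.*

Since $y=4t$, Lemma 3.5 and (4.2) give
$$|\psi(\mathbf m_{l,i})|\le2^{\kappa}M,\qquad\kappa=\operatorname{ord}[N]_l-\epsilon(l)-h_l-2i+S(K)+c.$$
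Here we can always take $c=1$, because $2\,\mathcal O[A,B]\subset\mathcal J$. If $x\eta$ divides $\mathbf m_{l,i}$, we can take $c=0$: the form in Lemma 3.5 is then cuspidal, and Lemma 2.1(ii) applies.

Since $[N]_{K-1}=(2K-2)!/(K-1)!$ has valuation $K-1$, the definition of $S(K)$ reads
$$\operatorname{ord}[N]_{K-1}-\epsilon(K-1)-h_{K-1}+S(K)=-1. \tag{4.3}$$
We compare $\kappa$ with (4.3) in each case.

- For $\mathbf m_{K-1,0}$, we have $c=0$ and $\kappa=-1$.
- For $\mathbf m_{K-2,1}$, we have $c=0$ and $h_{K-2}+2\ge h_{K-1}$. Also $[N]_{K-2}=[N]_{K-1}/K$, with $\operatorname{ord}K\ge\epsilon(K-1)$. So $\kappa\le-1$.
- For $\mathbf m_{l,K-l}$, we have $c=1$ and $h_l+2(K-l)\ge h_{K-1}+2$. Also $[N]_l$ divides $[N]_{K-1}$. So $\kappa\le\epsilon(K-1)-2\le-1$.

*Step 3: descending induction on $l$.*

The case $l=K-1$ is covered by Step 2. Let $l\le K-2$, put $n=K-l$, and assume that $\mathbf m_{l',i'}$ is negligible whenever $l'>l$.

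We first treat $i\ge1$. For $n=2$, Step 2 suffices. For $n\ge3$ and $1\le i\le n-1$, put $f=x^{n-1-i}y^{i-1}$. By (2.1),
$$D(\eta_{l+1}f)=\tfrac14\eta_lPf+\eta_{l+1}\,\delta f+(l+2)(k-3-l)\,\eta_{l+2}f.$$
Multiplying by $2^{h_l+2}$, we see that $\psi$ kills
$$\mathbf m_{l,i}-\mathbf m_{l,i+1}+2^{2+h_l-h_{l+1}}\,\xi_{l+1}\,\delta f+2^{2+h_l-h_{l+2}}(l+2)(k-3-l)\,\xi_{l+2}f.$$
By (4.1), the last two terms have coefficients in $\mathcal O$, so they are negligible by induction. Thus $\mathbf m_{l,i}-\mathbf m_{l,i+1}$ is negligible. As $\mathbf m_{l,n}$ is negligible by Step 2, so is $\mathbf m_{l,i}$ for every $i\ge1$.

It remains to treat $i=0$. For $l=0$, we have $\psi(x^K)=0$ by hypothesis. For $l\ge1$, formula (3.1) shows that $\psi$ kills
$$2^{h_l}W_l=\xi_l\,\theta F_r+\sum_{j=1}^l\xi_{l-j}\,\theta F_r\cdot2^{h_l-h_{l-j}}T_j,\qquad r=k-1-2l.$$
By (4.1), $h_l-h_{l-j}\ge3\lfloor j/2\rfloor$. Lemma 3.2 then shows that $2^{h_l-h_{l-j}}T_j$ has its coefficients in $2\mathcal O$. Since $\theta F_r\in\mathcal O[x,y]$, the sum over $j$ is negligible. Hence so is
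$$\xi_l\,\theta F_r=\mathbf m_{l,0}+\sum_{0<i<n}c_i\,\mathbf m_{l,i},$$
where $c_i\in\mathcal O$ by Lemma 3.1. Therefore $\mathbf m_{l,0}$ is negligible, which completes the induction. ∎

**Example, for $k=24$.** Here $K=12$, the special integers below $K$ are $1,5,9$, and
$$(h_0,\dots,h_{11})=(0,1,3,5,7,8,10,12,14,15,17,19).$$
With $(\gamma,d)=(5,4)$, Step 1 gives $\nu\le2^7M$. Lemma 3.5 then gives $|\psi(\mathbf m_{11,0})|\le2^{11-1-19}\,\nu\le M/4$.

**Proof of the Theorem.** (i) If $k\le22$, then $\dim S_k\le1$. For a normalized eigenform $f$, $\rho_3(f)$ is given by an absolutely convergent Euler product with nonzero factors, so it is nonzero.

Let $k\ge24$, and suppose that all the $\rho_r(g)$ vanish. On the degree $K$ part of $\mathbb C[E,A,B]$, define
$$\varphi(G):=\langle G,g\rangle+\lambda\cdot(\text{constant term of }G).$$
By Lemma 2.1(iii), we can choose $\lambda\in\mathbb C$ such that $\varphi(\mathrm{Tr}(x^K))=0$. Both terms of $\varphi$ vanish on the image of $D$. They also vanish on each $\mathrm{Tr}\,W_m$, by Lemma 3.3 and Lemma 2.1(iii). Proposition 4.3 gives $\varphi=0$. In particular $\langle g,g\rangle=\varphi(g)=0$.

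(ii) By (1.1) and (i), no nonzero cusp form is orthogonal to all the $C_{k,r}$. ∎

**Proof of the corollaries.** A linear relation with coefficients $c_f$ between the vectors of Corollary 1.1 says that all the periods of $\sum c_ff$ vanish. So every $c_f$ is zero.

For Corollary 1.2, let $S_k(\mathbb Q)$ be the space of cusp forms with rational coefficients. The map $G\mapsto\langle G,f\rangle/\langle f,f\rangle$ extracts the coefficient of $f$ in the basis of eigenforms. It maps $S_k(\mathbb Q)$ onto the Hecke field of $f$, since an element $a$ of this field is the image of the sum of the Galois conjugates of $af$. The $C_{k,r}$ have rational coefficients, so they span $S_k(\mathbb Q)$ over $\mathbb Q$. By (1.1), their images are nonzero rational multiples of the numbers in the statement. ∎

## Appendix A. Parameters in small weights

In each row, the pair $(\gamma,d)$ is admissible for every $K$ in the range. The last two columns give an upper bound for $\sigma(\gamma,d)$ and the smallest value of $S(K)$. The term $\epsilon(K-\gamma+1)$ has been dropped from the upper bound, except for $K=18$ and $K=19$, where it equals $1$.

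| $K$ | $(\gamma,d)$ | $\sigma(\gamma,d)\le$ | $S(K)\ge$ |
|---|---|---|---|
| 12–13 | (5, 4) | 7 | 8 |
| 14–15 | (6, 4) | 9 | 9 |
| 16–17 | (6, 6) | 11 | 11 |
| 18 | (8, 8) | 12 | 12 |
| 19 | (7, 6) | 12 | 12 |
| 20–23 | (8, 8) | 13 | 14 |
| 24–27 | (10, 8) | 17 | 17 |
| 28–29 | (11, 8) | 19 | 20 |
| 30–31 | (12, 8) | 21 | 21 |
| 32–35 | (12, 12) | 23 | 23 |
| 36–37 | (13, 12) | 25 | 26 |
| 38–39 | (14, 12) | 27 | 27 |
| 40–47 | (16, 16) | 29 | 29 |
| 48–53 | (19, 16) | 35 | 35 |
| 54–59 | (20, 20) | 39 | 39 |
| 60–63 | (22, 20) | 43 | 44 |
| 64–71 | (24, 24) | 47 | 47 |
| 72–75 | (26, 24) | 51 | 53 |

## References

[BB] J. M. Borwein, P. B. Borwein. *A cubic counterpart of Jacobi's identity and the AGM*. Trans. Amer. Math. Soc. 323 (1991), 691–701.

[Co] H. Cohen. *Sums involving the values at negative integers of $L$-functions of quadratic characters*. Math. Ann. 217 (1975), 271–285.

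[Fu] S. Fukuhara. *Explicit formulas for Hecke operators on cusp forms, Dedekind symbols and period polynomials*. J. Reine Angew. Math. 607 (2007), 163–216.

[Ko] N. Koblitz. *Introduction to elliptic curves and modular forms*. Graduate Texts in Mathematics 97, Springer.

[NX] T. Ni, H. Xue. *Linear independence of periods for the symmetric square $L$-functions*. arXiv:2507.17608.

[Se] J.-P. Serre. *Formes modulaires et fonctions zêta $p$-adiques*. In Modular functions of one variable III, Lecture Notes in Math. 350 (1973), 191–268.

[Wa] W. Wang. *Modular $L$-functions and Chebyshev systems*. arXiv:2611.02933.

[Za1] D. Zagier. *Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields*. In Modular functions of one variable VI, Lecture Notes in Math. 627 (1977), 105–169.

[Za2] D. Zagier. *Elliptic modular forms and their applications*. In The 1-2-3 of modular forms, Springer (2008), 1–103.
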